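# Beyond the Kardar-Parisi-Zhang and Lévy classes in two-component driven diffusive models: Exact scaling under one-way coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-scale behavior of a class of one-dimensional two-component driven diffusive models. One mode has no self-coupling and is forced by the square of a second, autonomous mode that travels at a different speed. When the second mode obeys the Kardar-Parisi-Zhang (KPZ) equation, the first has been predicted to be either a KPZ mode or a 5/3-Lévy mode. We prove, at arbitrary fixed coupling, that it is neither. Its roughness exponent is 2/3 and its dynamic exponent is 2. Its scaling limit is an explicit Gaussian field, and its steady state has infinite susceptibility. A diffusive driving mode gives a second class, with roughness exponent 3/4. All amplitudes are obtained exactly.

## I. Introduction

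Driven diffusive systems are a standard testing ground for universality away from equilibrium. In one dimension (1D), a single conserved density generically has the Kardar-Parisi-Zhang (KPZ) roughness and dynamic exponents $\chi=1/2$ and $z=3/2$ [1]. With several conserved densities there are several kinematic waves. Nonlinear fluctuating hydrodynamics then predicts the exponents from the quadratic couplings between the waves [2,3].

A disputed case is a mode whose self-coupling vanishes but whose current contains the square of a KPZ mode. Popkov, Schmidt and Schütz [4] found $z=5/3$ for such a mode by mode coupling and simulation. This is one entry of the two-mode classification of Spohn and Stoltz [5] and of the Fibonacci family of Ref. [6]. These theories assume a steady state with short-range correlations, so that $\chi=1/2$. Dolai, Simha and Basu [7] argued instead that fluctuations regenerate the missing coupling. They concluded that this case, their case C, is KPZ in both modes.

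Coupled KPZ equations were studied earlier by Ertaş and Kardar [8], who found non-KPZ exponents at equal wave speeds, and by Das et al. [9], who examined the role of distinct speeds. Lévy modes have been derived rigorously for harmonic chains with conservative noise [10,11], where no KPZ mode is present. Da Cunha and Sasada [12] recently described the rigorous derivation of the 5/3 mode in lattice gases as open.

In this work we solve the equations of case C when the coupling is one-way, in the sense defined in Sec. II. The driven mode has

$$\chi_1=2/3,\qquad z_1=2 .$$

We prove convergence of the whole space-time field, with an exact amplitude and no weak-coupling or closure assumption. This disproves KPZ universality for case C as a whole. It also gives a universality class outside the classification of Refs. [5,6], because the dynamics builds up long-range static correlations. We are not aware of an earlier description of this class. Two-way coupling is not treated.

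The article is arranged as follows. Section II defines the models, and Sec. III collects the required properties of the KPZ equation. Section IV brings the equations to a standard form. Section V states and proves the scaling theorem, and Sec. VI concludes. Two estimates on the KPZ equation are proved in the Appendices.

## II. Two-species models

Write the two normal-mode densities as slopes of height fields $h_1$ and $h_2$. To quadratic order, and in the notation of Ref. [7],

$$\partial_th_1+v_1\partial_xh_1+a_1(\partial_xh_1)^2+b_1\partial_xh_1\partial_xh_2+c_1(\partial_xh_2)^2=D_1\partial_x^2h_1+\eta_1, \tag{1}$$

$$\partial_th_2+v_2\partial_xh_2+a_2(\partial_xh_1)^2+b_2\partial_xh_1\partial_xh_2+c_2(\partial_xh_2)^2=D_2\partial_x^2h_2+\eta_2. \tag{2}$$

Here $x\in\mathbb R$ and $D_1,D_2>0$. The $\eta_i$ are independent Gaussian white noises of strengths $2A_1\ge0$ and $2A_2>0$. Case C is $a_1=0$, $c_1c_2\ne0$. We call the coupling *one-way* if

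$$a_1=b_1=a_2=b_2=0,\qquad c_1\neq0,\qquad v_1\ne v_2. \tag{3}$$

We assume (3) throughout and allow any $c_2$. The mean uniform growth is subtracted from both heights.

For $c_2\ne0$ these equations have no invariance under reversal of $x$ or of the signs of the heights, which is the setting of the symmetry argument of Ref. [7]. They are, however, linear in $h_1$, so no self-coupling can be generated. Consistently, every one-loop contribution to $a_1$ listed in Ref. [7] contains $a_2$ or $b_2$.

## III. Kardar-Parisi-Zhang equation

Consider

$$\partial_th=\tfrac12\partial_x^2h+\tfrac12(\partial_xh)^2+\xi, \tag{4}$$

with $\xi$ a unit white noise. We use the Cole-Hopf solution $h=\ln Z-\langle\ln Z\rangle$. Here $\partial_tZ=\frac12\partial_x^2Z+\xi Z$ and $Z(0,x)=e^{B(x)}$, with $B$ a two-sided Brownian motion and $B(0)=0$.

We write $\|\cdot\|_p$ for the $L^p$ norm over the randomness and $\kappa_n$ for the $n$th cumulant. Constants $C$ may depend on the model parameters and on the indices $p,n,m$. We use four published facts.

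**(K1)** Brownian increments are invariant [13]. Thus $h$ extends to all $t\in\mathbb R$, with $h(0,0)=0$, so that its increments and $\xi$ are jointly stationary under space-time shifts. The subtracted mean is linear in $t$ and independent of $x$.

**(K2)** For $t\ge1$ and every $p<\infty$, $\|h(t,0)\|_p\le Ct^{1/3}$. This follows from the upper and lower tail bounds for Brownian initial data in Sec. 1.2 of Ref. [14].

**(K3)** Let $Z_t(x,y)$ be the Green function of the equation for $Z$. Let $Y_t$ have the density $\langle Z_t(0,y)e^{B(y)}/Z(t,0)\rangle$. Then $Y_t$ is symmetric and $\langle h(t,x)^2\rangle=\mathsf E|Y_t-x|$ [15–17].

**(K4)** For each $\nu$, the variable $(2/t)^{1/3}[\ln Z(t,2^{1/3}t^{2/3}\nu)+t/24]$ converges in law to a Baik-Rains variable as $t\to\infty$ (Theorem 2.17 of Ref. [18]).

Let $V(\nu)$ be the variance of this limit. The stationary scaling function is $f_{\rm KPZ}=V''/4$, and its second moment is [19]

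$$\mu=\int\nu^2f_{\rm KPZ}(\nu)\,d\nu=\tfrac12\int[V(\nu)-2|\nu|]\,d\nu=0.510523\ldots$$

Define $W(t,x)=\langle h(t,x)^2\rangle-|x|$. By (K1) and (K3), it is even in each argument and

$$W(t,x)=2\,\mathsf E\,(Y_{|t|}-|x|)_+ . \tag{5}$$

By (K1) and (K2), the variables in (K4) have bounded moments, so their variances converge. Hence, for $r\ne0$,

$$L^{-2/3}W(Lr,L^{2/3}y)\to w(r,y),\qquad\int w(r,y)\,dy=2^{2/3}\mu|r|^{4/3}, \tag{6}$$

where $w=(|r|/2)^{2/3}[V(\nu)-2|\nu|]$ with $\nu=2^{-1/3}|r|^{-2/3}y$.

We need two further estimates, proved in Appendices A and B.

**Lemma 1.** *For $|t|\le1$, $\|h(t,0)\|_p\le C|t|^{1/4}$. For $\Theta\ge1$, $|t|\le\Theta$ and every $m$,*

$$0\le W(t,x)\le C\,\Theta^{2/3}\big(1+|x|\Theta^{-2/3}\big)^{-m}. \tag{7}$$

**Lemma 2.** *Let $I_i=h(t_i,x_i)-h(s_i,x_i)$ for $i=1,\dots,n$, with all times in an interval of length $\Theta\ge1$. Put $\ell=\max_{i,j}|x_i-x_j|$. For every $m$, the joint cumulant obeys*

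$$|\kappa(I_1,\dots,I_n)|\le C\,\Theta^{n/3}\big(1+\ell\,\Theta^{-2/3}\big)^{-m}. \tag{8}$$

## IV. Continuum equations for one-way coupling

Put $K=A_2/D_2$. We measure lengths in units of $x_0$ and times in units of $x_0^2/2D_2$, and we write each field in its own comoving frame:

$$h_2=\pm(Kx_0)^{1/2}h,\qquad h_1=-(c_1Kx_0/D_2)\,g .$$

If $c_2\ne0$, we take $x_0=D_2^2/(Kc_2^2)$ and the sign opposite to that of $c_2$. Then $h$ obeys (4). If $c_2=0$, any $x_0$ will do, and $h$ obeys the Edwards-Wilkinson equation $\partial_th=\frac12\partial_x^2h+\xi$. In both cases $h$ is taken stationary, and

$$\partial_tg=D\,\partial_x^2g+F,\qquad F(t,x)=\mathcal N(t,x+vt)+\sigma\xi'(t,x). \tag{9}$$

Here $D=D_1/2D_2$ and $v=(v_1-v_2)x_0/2D_2\ne0$. The constant $\sigma$ is the rescaled noise amplitude, and $\xi'$ is an independent unit white noise.

The term $\mathcal N$ is the centered nonlinearity $\frac12(\partial_xh)^2$. For $c_2=0$ it is half the Wick square of a Gaussian field. For $c_2\ne0$ it is the distribution

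$$\mathcal N=\partial_th-\tfrac12\partial_x^2h-\xi . \tag{10}$$

With spatially smoothed noise, (10) holds identically up to an additive constant, and the smoothed heights converge to $h$ [13]. Thus (10) is the usual renormalized square. The forcing $F$ has mean zero and is stationary under space-time shifts.

## V. Universal scaling under one-way coupling

In the linear theory, $c_1=c_2=0$, both modes have $\chi=1/2$ and $z=2$. The nonlinear terms change the behavior of mode 1 as follows. Define

$$\chi=\frac23,\qquad\mathcal A=\frac{2\mu\,c_1^2K^{5/3}}{D_1|c_2|^{2/3}|v_1-v_2|^{1/3}}\qquad(c_2\ne0), \tag{11}$$

$$\chi=\frac34,\qquad\mathcal A=\frac{4\,c_1^2K^2}{3D_1\,(2\pi D_2|v_1-v_2|)^{1/2}}\qquad(c_2=0). \tag{12}$$

Let $\mathcal G$ denote a standard Gaussian variable.

**Theorem.** *Assume (3), and let $h_2$ be stationary with mean slope zero.*

*(i) Equation (1) has a solution $h_1$ with stationary, mean-zero space-time increments. Let $\tilde h_1$ be a solution with the same noises whose initial increments over distance $x$ have $L^2$ norm at most $C(1+|x|)^\gamma$, with $\gamma<1$. Then the increments of $\tilde h_1-h_1$ over any fixed distance tend to zero in $L^2$ as $t\to\infty$.*

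*(ii) As $L\to\infty$, the field*

$$L^{-\chi}\big[h_1(L^2t,\;Lx+v_1L^2t)-h_1(0,0)\big]$$

*converges in law, locally uniformly and with all moments. The limit $H$ is the centered Gaussian field with stationary increments and*

$$\langle H(t,x)^2\rangle=\mathcal A\;\mathsf E\,\big|x+\sqrt{2D_1|t|}\,\mathcal G\big|^{2\chi}. \tag{13}$$

*(iii) For the flat initial condition $\tilde h_1(0,\cdot)=0$, the variable $t^{-\chi/2}\tilde h_1(t,0)$ converges, with all moments, to a centered Gaussian of variance $\frac12\mathcal A(4D_1)^\chi\,\mathsf E|\mathcal G|^{2\chi}$.*

In particular, the steady-state profile converges to fractional Brownian motion of Hurst index $\chi$. In case C, the amount of mode 1 in an interval of length $L$ has variance asymptotic to $\mathcal AL^{4/3}$. The growth exponent $\chi/z_1=1/3$ happens to equal the KPZ value, although the height distribution is Gaussian. A measurement of that exponent alone would therefore misidentify the class.

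### A. The nonlinear forcing in the comoving frame

Let $\alpha=2/3$ if $c_2\neq0$ and $\alpha=1/2$ if $c_2=0$. Thus $\alpha=1/z_2$ and $\chi=1-\alpha/2$. For a smooth $\varphi$ supported in $[-R,R]^2$, define

$$F_{T,L}(\varphi)=T^{-1/2}L^{-\chi}\int F(t,x)\,\varphi(t/T,x/L)\,dt\,dx .$$

Constants may now also depend on $R$.

**Proposition.** *(a) For $1\le L\le T\le L^2$, $\|F_{T,L}(\varphi)\|_p\le C\|\varphi\|_{C^2}$. For $L\le1$, $\|F_{L^2,L}(\varphi)\|_p\le CL^{1/2-\chi}\|\varphi\|_{C^2}$.*

*(b) Let $L\to\infty$ and $T/L\to\infty$, with $T\le L^2$. Then $F_{T,L}(\varphi)$ converges to a centered Gaussian of variance*

$$\Gamma\int d\tau\iint\frac{\varphi(\tau,u)\,\varphi(\tau,u')}{|u-u'|^{\alpha}}\,du\,du', \tag{14}$$

*where $\Gamma=\frac49\,2^{-1/3}\mu|v|^{-1/3}$ for $c_2\neq0$, and $\Gamma=\frac14(\pi|v|)^{-1/2}$ for $c_2=0$.*

Since $F_{T,L}$ is linear in $\varphi$, (b) also gives joint convergence. The occurrence of $\mu$ in $\Gamma$ reflects the sum rule between current correlations and the width of a KPZ peak, which van Beijeren [2] used for the heat mode.

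*Proof for $c_2\ne0$.* Normalize $\|\varphi\|_{C^2}=1$ and put $f(t,x)=\varphi(t/T,(x-vt)/L)$. By (10),

$$\mathcal N(f)=X-\tfrac12\int h\,\partial_x^2f-\xi(f),\qquad X=-\int h\,\partial_tf . \tag{15}$$

In Steps 1–3 we assume $1\le L\le T\le L^2$.

*Step 1: subleading terms.* The contributions of $\xi$ and $\xi'$ are Gaussian with variance $O(TL)$. At fixed $t$, $\int h\,\partial_x^2f\,dx$ is Gaussian with variance $\int(\partial_xf)^2dx=O(1/L)$. Its time integral therefore has $L^p$ norm at most $CTL^{-1/2}\le C(TL)^{1/2}$. After division by $T^{1/2}L^{2/3}$, all three terms are $O(L^{-1/6})$. Only $X$ remains.

*Step 2: cumulants of $X$.* On the support of $f$ we have $|x|\le CT$ and $|t-x/v|\le CL$. Also $|\partial_tf|\le C/L$, because $T\ge L$. For each $x$, therefore,

$$\int|\partial_tf|\,dt\le C,\qquad\int\partial_tf\,dt=0 .$$

The second relation allows us to replace $h(t,x)$ in $X$ by the time increment $h(t,x)-h(x/v,x)$.

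Now expand $\kappa_n(X)$ multilinearly. If the positions $x_1,\dots,x_n$ have diameter $\ell$, all the times involved lie in an interval of length $C(L+\ell)$. Lemma 2 gives, for $n\ge2$,

$$|\kappa_n(X)|\le CT\int_0^\infty\ell^{\,n-2}(L+\ell)^{n/3}\big[1+\ell(L+\ell)^{-2/3}\big]^{-m}d\ell .$$

For large $m$, the range $\ell\le L$ of the integral contributes at most $CL^{n/3}L^{2(n-1)/3}$. The range $\ell>L$ contributes $O(1)$. Hence

$$|\kappa_n(X)|\le CTL^{n-\alpha},\qquad\big|\kappa_n(T^{-1/2}L^{-\chi}X)\big|\le C\,(L^\alpha/T)^{n/2-1}. \tag{16}$$

Since $\langle X\rangle=0$, this proves the first bound in (a). It also shows that all normalized cumulants of order $n\ge3$ vanish in the limit.

*Step 3: variance of $X$.* Stationarity of the increments and $\int\partial_tf=0$ give

$$\langle X^2\rangle=-\tfrac12\iint\partial_tf(t,x)\,\partial_tf(t',x')\,W(t-t',x-x'). \tag{17}$$

The term $|x-x'|$ has dropped out on integrating over time.

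We have $\partial_tf=L^{-1}\psi(t/T,(x-vt)/L)$, where $\psi(\tau,u)=-v\,\partial_u\varphi+(L/T)\,\partial_\tau\varphi$. Substitute

$$t'=T\tau,\qquad x'=vt'+Lu,\qquad t=t'+Lr,\qquad x=x'+L^\alpha y . \tag{18}$$

With $W_L(r,y)=L^{-2/3}W(Lr,L^{2/3}y)$, this yields

$$\frac{\langle X^2\rangle}{TL^{4/3}}=-\frac12\int\psi(\tau,u)\,\psi\Big(\tau+\frac{rL}{T},\,u-vr+L^{-1/3}y\Big)W_L(r,y)\,d\tau\,du\,dr\,dy .$$

The integrand vanishes unless $|\tau|,|u|\le R$ and $|vr|\le2R+|y|$. On this set $1+|r|\le C(1+|y|)$. Equation (7), with $\Theta=L(1+|r|)$, then gives $W_L\le C(1+|y|)^{(2-m)/3}$. For large $m$ this is integrable over the set.

By dominated convergence and (6), the limit is

$$-2^{-1/3}\mu\,|v|^{-1/3}\int d\tau\iint\partial_u\varphi(\tau,u)\,\partial_{u'}\varphi(\tau,u')\,|u-u'|^{4/3}\,du\,du' .$$

Two integrations by parts, using $\partial_u^2|u|^{4/3}=\frac49|u|^{-2/3}$, turn this into (14). Together with (16), this proves (b).

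*Step 4: small scales.* Let $L\le1$ and $T=L^2$. The support of $f$ has area $O(L^3)$, and $|\partial_tf|+|\partial_x^2f|\le CL^{-2}$. On this support $\|h\|_p\le CL^{1/2}$, by (K1) and Lemma 1. Every term of (15), and the $\xi'$ term, therefore has norm $O(L^{3/2})$. This is the second bound in (a).

*Proof for $c_2=0$.* The $\xi'$ term is negligible as before. The slope $\partial_xh$ is Gaussian with covariance $q(t,x)=(2\pi|t|)^{-1/2}e^{-x^2/2|t|}$. Write $\mathbf x=(t,x)$. Wick's theorem gives

$$\kappa_n(\mathcal N(f))=\frac{(n-1)!}{2}\int\prod_{i=1}^nf(\mathbf x_i)\,q(\mathbf x_i-\mathbf x_{i+1})\,d\mathbf x_i,\qquad\mathbf x_{n+1}=\mathbf x_1 .$$

For $n=2$, the substitution (18) gives

$$\frac{\kappa_2}{TL^{3/2}}=\frac12\int\varphi(\tau,u)\,\varphi\Big(\tau+\frac{rL}T,\,u-vr+L^{-1/2}y\Big)\,q(r,y)^2\,d\tau\,du\,dr\,dy .$$

The function $q^2$ is integrable on the set $|vr|\le2R+|y|$, and $\int q^2dy=(4\pi|r|)^{-1/2}$. Dominated convergence yields (14).

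Let $M$ be the symmetric operator with kernel $|f(\mathbf x)|^{1/2}q(\mathbf x-\mathbf x')|f(\mathbf x')|^{1/2}$. The same substitution gives $\operatorname{tr}M^2\le CTL^{3/2}$. Schur's test gives

$$\|M\|\le\int\mathsf P\big(\big|\sqrt{|t|}\,\mathcal G-vt\big|\le2RL\big)\,dt\le CL .$$

Thus $|\kappa_n|\le C\|M\|^{n-2}\operatorname{tr}M^2\le CTL^{n-1/2}$, which is (16) with $\alpha=1/2$.

Finally, for $L\le1$ and $T=L^2$ we have $\operatorname{tr}M^2\le CL^3\int_0^{CL^2}t^{-1/2}dt\le CL^4$. Since $|\kappa_n|\le C(\operatorname{tr}M^2)^{n/2}$, the small-scale bound follows. ∎

### B. Steady state and scaling limit

We now prove the Theorem. Abbreviate $F_L=F_{L^2,L}$, and let $\|\varphi\|_*$ be the sum of the $C^2$ norms of $\varphi$ over the squares $\mathbf i+[-1,1]^2$, $\mathbf i\in\mathbb Z^2$. By stationarity and a partition of unity, part (a) of the Proposition extends to Schwartz functions:

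$$\|F_L(\varphi)\|_p\le C\max(1,L^{1/2-\chi})\,\|\varphi\|_* . \tag{19}$$

By approximation, part (b) extends to them as well.

*Construction.* Let $p_t(x)=(4\pi Dt)^{-1/2}e^{-x^2/4Dt}$. Choose a smooth $\vartheta$ supported in $(1/4,4)$ with $\sum_{j\in\mathbb Z}\vartheta(t/4^j)=1$ for $t>0$. Put $G_j(t,x)=\vartheta(t/4^j)p_t(x)$ and

$$g(\mathbf x)=\sum_{j\in\mathbb Z}\big[g_j(\mathbf x)-g_j(\mathbf 0)\big],\qquad g_j=G_j*F . \tag{20}$$

Since $G_j(t,x)=2^{-j}G_0(t/4^j,x/2^j)$, we have

$$g_j(t,x)=2^{j\chi}F_{2^j}\big(G_0(t/4^j-\cdot\,,\;x/2^j-\cdot)\big).$$

With $|\mathbf x|=|t|^{1/2}+|x|$, Eq. (19) and stationarity give

$$\|g_j(\mathbf x)-g_j(\mathbf x')\|_p\le C\max(2^{j\chi},2^{j/2})\,\min\big(1,2^{-j}|\mathbf x-\mathbf x'|\big). \tag{21}$$

Because $\chi<1$, the series (20) converges in every $L^p$, and

$$\|g(\mathbf x)-g(\mathbf x')\|_p\le C\big(|\mathbf x-\mathbf x'|^{1/2}+|\mathbf x-\mathbf x'|^{\chi}\big). \tag{22}$$

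So $g$ has a continuous version, with stationary mean-zero increments.

Applying $\partial_t-D\partial_x^2$ to $\sum_{j\le J}G_j$ gives a delta function plus $2^{-3J}\Psi(t/4^J,x/2^J)$, for a fixed Schwartz function $\Psi$. By (19), the convolution of the second term with $F$ is $O(2^{(\chi-2)J})$, which tends to zero. Hence $g$ solves (9).

*Attraction.* The solution with initial data $\tilde g(0,\cdot)$ is

$$\tilde g(t,\cdot)=g(t,\cdot)+p_t*\delta,\qquad\delta=\tilde g(0,\cdot)-g(0,\cdot). \tag{23}$$

We have $\partial_x(p_t*\delta)(x)=\int p_t'(x-y)[\delta(y)-\delta(x)]\,dy$. Its $L^2$ norm is $O(t^{(\gamma'-1)/2})$ with $\gamma'=\max(\gamma,\chi)<1$. This proves (i).

*Convergence.* The sum (20) is unchanged if the scales $2^j$ are replaced by $2^jL$. Indeed, the two truncated sums differ only by kernels at the two extreme scales, whose contributions vanish by the estimate (21). Therefore

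$$g_L(\mathbf x):=L^{-\chi}g(L^2t,Lx)=\sum_jF_L\big(G_j(\mathbf x-\cdot)-G_j(-\,\cdot)\big).$$

By (19), the terms obey (21) uniformly in $L\ge1$. The series thus converges uniformly in $L$, and $g_L$ obeys (22) with a constant independent of $L$.

Each partial sum is $F_L$ applied to a fixed Schwartz function, so it converges by the Proposition. This gives convergence of the finite-dimensional distributions. The uniform bound (22) gives convergence of moments, and tightness by Kolmogorov's criterion.

The limit is the solution with stationary increments of

$$\partial_tH=D\,\partial_x^2H+\zeta,\qquad\langle\zeta(t,x)\zeta(t',x')\rangle=\Gamma\,\delta(t-t')\,|x-x'|^{-\alpha}, \tag{24}$$

with $\zeta$ Gaussian. This is the linear form of the growth equation with correlated noise of Ref. [20]. There the correlations are postulated, whereas here they are produced by local dynamics.

*Amplitude.* Let $c_\alpha|k|^{\alpha-1}$ be the Fourier transform of $|x|^{-\alpha}$. From (24),

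$$\langle H(t,x)^2\rangle=\frac{\Gamma c_\alpha}{D}\int\frac{dk}{2\pi}\,|k|^{\alpha-3}\big(1-e^{-Dk^2|t|}\cos kx\big).$$

At $t=0$ this is a multiple of $|x|^{2-\alpha}$ with second derivative $(\Gamma/D)|x|^{-\alpha}$. The multiple is therefore $\Gamma/[D(2-\alpha)(1-\alpha)]$. For general $t$, use

$$e^{-Dk^2|t|}\cos kx=\mathsf E\cos\big[k\big(x+\sqrt{2D|t|}\,\mathcal G\big)\big].$$

This gives the form (13). Restoring the units of Sec. IV,

$$\mathcal A=\Big(\frac{c_1Kx_0}{D_2}\Big)^2\frac{x_0^{-2\chi}\,\Gamma}{D(2-\alpha)(1-\alpha)},$$

which equals (11) or (12). This proves (ii).

For flat data, (23) with $L=t^{1/2}$ gives

$$t^{-\chi/2}\tilde g(t,0)=g_L(1,0)-\int p_1(y)\,g_L(0,y)\,dy .$$

By (ii) and the uniform bound (22), this converges with all moments to the same functional of $H$. By (13), its variance in the original units is $(1-\frac12)\mathcal A(4D_1)^\chi\mathsf E|\mathcal G|^{2\chi}$. This proves (iii). ∎

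### C. Relation to the Lévy exponents

The Proposition shows where the mode-coupling exponent comes from. In a time $T$ with $L\ll T\le L^2$, the forcing moves the height averaged over a length $L$ by an amount of order $(TL^{-1/z_2})^{1/2}$. Equating this to $L^{\chi_1}$ at $T=L^{z_1}$ gives

$$z_1=2\chi_1+1/z_2 . \tag{25}$$

Imposing $\chi_1=1/2$ turns (25) into the Fibonacci recursion $z_1=1+1/z_2$ [6], and a KPZ driving mode then gives $5/3$. But keeping $\chi_1=1/2$ requires an anomalous damping that balances the anomalous noise. Under one-way coupling the only damping is $D_1k^2$. Thus $z_1=2$, and the roughness adjusts instead.

The difference of the wave speeds is essential. If $v_1=v_2$, $D_1=D_2$ and $c_2\ne0$, then $h_1-(c_1/c_2)h_2$ obeys the Edwards-Wilkinson equation. Height differences then have variance $O(|x|)$.

## VI. Summary and outlook

We have solved the one-way coupled two-component equations at arbitrary coupling strength. A mode forced by a KPZ mode has $(\chi_1,z_1)=(2/3,2)$, and a mode forced by a diffusive mode has $(3/4,2)$. In both cases the steady state attracts a broad class of initial data, and the scaling limit is the Gaussian field (24). Whether $a_1$, $c_1$ and $c_2$ vanish therefore does not by itself determine the universality class. The static correlations have to be derived along with the dynamics.

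Our proof needs $b_1=a_2=b_2=0$. It does not decide the generic case, nor the two-lane exclusion process of Ref. [4], whose steady state is a product measure.

A linear-response estimate, which we have not made rigorous, suggests that a small back reaction $b_2$ adds a damping proportional to $c_1b_2|k|^{5/3}$. For $c_1b_2>0$, the scaling found here should then persist up to lengths of order $|b_2|^{-3}$ and give way to the Lévy class. For $c_1b_2<0$, long waves should become unstable. Establishing these crossovers is a natural next step. So is the case $b_1\ne0$, which describes passive particles drifting through a KPZ medium.

## Appendix A: Short times and spatial tails

Here we prove Lemma 1. By (K1) it suffices to take $t>0$.

For $t\le1$, the mild equation for $Z$ and Burkholder's inequality give the standard bound $\|Z(t,0)-1\|_p\le Ct^{1/4}$ for every $p$. Also, $h(t,0)$ has the law of $h(1+t,0)-h(1,0)$. By (K2), $\ln Z(t,0)$ is therefore bounded in every $L^p$, uniformly in $t\le1$.

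On the event $|Z-1|\le1/2$ we have $|\ln Z|\le2|Z-1|$. The complement has probability $O(t^m)$ for every $m$. The Cauchy-Schwarz inequality gives $\|\ln Z(t,0)\|_p\le Ct^{1/4}$, and centering proves the first claim. With (K1) and (K2), it follows that

$$\|h(t,x)\|_p\le C\big(\Theta^{1/3}+|x|^{1/2}\big),\qquad|t|\le\Theta,\quad\Theta\ge1 . \tag{A1}$$

For the tail we tilt the initial condition, an idea also used in Ref. [16]. Let

$$Z^\theta=\int Z_t(0,y')\,e^{B(y')+\theta y'}dy' .$$

By shear invariance of white noise, the law of the process $y'\mapsto Z_t(a,y')/q(t,y'-a)$ does not depend on $a$, where $q$ is the heat kernel of Sec. V A. Moreover $q(t,y')e^{\theta y'}=e^{\theta^2t/2}q(t,y'-\theta t)$. Hence $Z^\theta$ has the law of $e^{\theta^2t/2}Z(t,\theta t)$.

Take $y\ge\Theta^{2/3}$ and $\theta=y/\Theta$, and set

$$\Delta=\ln Z^\theta-\theta^2t/2-\ln Z(t,0).$$

The means cancel and $\theta t\le y$, so (A1) gives $\|\Delta\|_p\le Cy^{1/2}$.

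Under the random density $Z_t(0,y')e^{B(y')}/Z(t,0)$, the mass of $(y,\infty)$ is at most

$$e^{-\theta y}Z^\theta/Z(t,0)\le e^{-y^2/2\Theta+\Delta}.$$

Averaging, and splitting according to whether $\Delta\le y^2/4\Theta$, we find

$$\mathsf P(Y_t>y)\le e^{-y^2/4\Theta}+C\big(\Theta y^{-3/2}\big)^p .$$

Since $p$ is arbitrary, the right side is at most $C(y\Theta^{-2/3})^{-m}$ for every $m$. By (5), $W(t,x)=2\int_{|x|}^\infty\mathsf P(Y_t>y)\,dy$, and (7) follows. ∎

## Appendix B: Clustering of height increments

Here we prove Lemma 2. A family of random variables is *associated* if any two bounded nondecreasing functions of finitely many members have nonnegative covariance. The use of association for central limit theorems goes back to Newman [21]. For the stochastic heat equation and KPZ heights, see Ref. [22].

*The family $\{h(t,x):t\ge0\}$ is associated.* Smooth $\xi$ in space with a nonnegative kernel. By the Feynman-Kac formula [13], the smoothed $Z_\epsilon(t,x)$ is a deterministic factor times the average, over Brownian paths $b$, of

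$$\exp\Big[B(x+b_t)+\int_0^t\xi_\epsilon(t-s,x+b_s)\,ds\Big].$$

For fixed paths, the exponents are jointly Gaussian with nonnegative covariances. They are therefore associated, by Pitt's theorem [23].

For almost every sequence of independent paths, the empirical averages converge to $Z_\epsilon$. These averages are nondecreasing functions of the exponents. Association is preserved by nondecreasing maps and by convergence in law, and $Z_\epsilon\to Z$ [13]. This proves the claim.

*Newman's inequality.* Let $U_i$ and $U_j'$ be finitely many members of an associated family with finite variances. Let $\Phi$ and $\Phi'$ be $\Lambda$-Lipschitz in each argument. Then

$$|\operatorname{Cov}(\Phi(U),\Phi'(U'))|\le\Lambda^2\sum_{i,j}\operatorname{Cov}(U_i,U'_j). \tag{B1}$$

Indeed, $\Lambda\sum U_i\pm\Phi$ and $\Lambda\sum U_j'\pm\Phi'$ are nondecreasing. Adding the resulting four covariance inequalities in pairs gives (B1).

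*Proof of (8).* Put $J_i=\Theta^{-1/3}I_i$ and $a=\ell\,\Theta^{-2/3}$. By (K1) and (A1), all moments of the $J_i$ are bounded. This settles the case $a\le1$.

For $a>1$, the points $x_i$ split into a left and a right group separated by a gap of length at least $\ell/n$. By (K1), we may put the origin at the middle of the gap and take the time interval to be $[0,\Theta]$. For $x$ in the left group and $x'$ in the right group, $|x|+|x'|=|x-x'|$. The Brownian parts of the covariance then cancel:

$$\begin{aligned}\langle h(t,x)h(t',x')\rangle&=\tfrac12\big[W(t,x)+W(t',x')-W(t-t',x-x')\big]\\&\le C\,\Theta^{2/3}a^{-m}.\end{aligned} \tag{B2}$$

The last step uses (7).

Let $\Pi$ be a product of distinct $J_i$ from the left group, and $\Pi'$ such a product from the right group. Clip each factor to $[-a,a]$. Since all moments are bounded, this changes $\operatorname{Cov}(\Pi,\Pi')$ by at most $Ca^{-m}$, for any $m$.

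The clipped products are $a^n$-Lipschitz in each of the variables $\Theta^{-1/3}h(t_i,x_i)$ and $\Theta^{-1/3}h(s_i,x_i)$. By (B1) and (B2), their covariance is at most $Ca^{2n-m}$ in absolute value. As $m$ is arbitrary,

$$|\operatorname{Cov}(\Pi,\Pi')|\le Ca^{-m}\qquad\text{for every }m .$$

Finally, write $\kappa(J_1,\dots,J_n)$ as a polynomial in joint moments, and replace each moment $\langle\Pi\,\Pi'\rangle$ by $\langle\Pi\rangle\langle\Pi'\rangle$. The total change is at most $Ca^{-m}$. The resulting expression is the joint cumulant of two independent groups, which is zero. This proves (8). ∎
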